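\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\J}{\mathcal J}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sets of injectivity for spherical means]
{On a theorem of Agranovsky and Quinto on the hyperbolic plane and on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1996, Agranovsky and Quinto showed that a compactly supported function on $\R^2$ is determined by its circular means centred on a set $S$, unless $S$ lies in the union of a Coxeter system of lines and a finite set. We prove the exact analogue of their theorem for the hyperbolic plane, and we show that on $\R^2$ compact support can be replaced by Carleman's condition on the moments. We also prove their conjecture on $\R^n$, $n\geq3$, for all centrally symmetric sets.
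\end{abstract}

\maketitle

\section{Introduction and the main results}

A continuous function is determined by its averages over all spheres. The problem becomes delicate when the centres of the spheres are confined to a given set $S$. Lin and Pinkus were led to it by asking when the radial functions centred on $S$ span a dense space. The same problem describes the points which stay at rest under the wave equation, and it is the uniqueness problem of thermoacoustic tomography, where $S$ is the set of detectors.

Let $X$ be either $\R^n$, $n\geq 2$, or the hyperbolic plane $\Hy$, with distance $\rho$ and Riemannian measure $dy$. For $f\in L^1(X)$ put
$$S[f]=\Big\{x\in X:\ \int_X\phi(\rho(x,y))f(y)\,dy=0\ \text{ for all }\phi\in C_c([0,\infty))\Big\}.$$
For continuous $f$ these are the points about which all spherical means of $f$ vanish. We call $S$ a \textit{set of injectivity} for a class of functions if $S\subset S[f]$ forces $f=0$ in that class. A \textit{Coxeter system} in $\R^2$ or $\Hy$ is a union of $N\geq1$ geodesics through one point, consecutive ones meeting at the angle $\pi/N$. The basic result of the subject is the following.

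\begin{thm}[Agranovsky--Quinto \cite{AQ1}]\label{AQ}
A subset of $\R^2$ fails to be a set of injectivity for $C_c(\R^2)$ if and only if it is contained in the union of a Coxeter system and a finite set.
\end{thm}

The proof in \cite{AQ1} uses compactness of the support through analytic microlocal analysis, and it uses the flat geometry through the asymptotes of the zero set of a harmonic polynomial. Three problems were left open, see the survey of Kuchment and Kunyansky \cite{KK}: to prove the theorem on the hyperbolic plane, to prove it for functions which only decay sufficiently fast, and to extend it to higher dimensions. We solve the first two and a case of the third. To our knowledge none of the three theorems below was known.

\begin{thm}\label{H}
Let $f\in L^1(\Hy)$ be nonzero and compactly supported. Then $S[f]$ is either finite or the union of a Coxeter system and a finite set. A subset of $\Hy$ fails to be a set of injectivity for $C_c(\Hy)$ if and only if it is contained in such a union.
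\end{thm}

A compactly supported measure can be smoothed by convolution with a radial function. Hence the Hahn--Banach theorem gives the solution of the Lin--Pinkus problem on $\Hy$.

\begin{cor}
The functions $\phi(\rho(x,\cdot))$, with $x\in S$ and $\phi$ continuous, span a dense subspace of $C(\Hy)$ for locally uniform convergence if and only if $S$ is not contained in the union of a Coxeter system and a finite set.
\end{cor}

For functions without compact support, the main known result is that of Agranovsky, Berenstein and Kuchment \cite{ABK}: boundaries of bounded domains are sets of injectivity for $L^p(\R^n)$ when $p\leq 2n/(n-1)$. We treat arbitrary sets under Carleman's condition
\begin{equation}\label{car}
M_m:=\int_{\R^n}|y|^m|f(y)|\,dy<\infty\quad(m\geq0),\qquad \sum_{m=1}^\infty M_{2m}^{-\frac1{2m}}=\infty .
\end{equation}
It holds for instance if $|f(y)|\leq Ce^{-|y|/\log(2+|y|)}$. With $L^2$ norms in place of $L^1$ norms, \eqref{car} is the hypothesis of Chernoff's theorem \cite{C} on quasi-analytic functions, imposed on $\widehat f$.

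\begin{thm}\label{E}
Let $f\in L^1(\R^2)$ be nonzero and satisfy \eqref{car}. Then $S[f]$ is either finite or the union of a Coxeter system and a finite set.
\end{thm}

For $n\geq3$, Agranovsky and Quinto conjectured that a set which is not a set of injectivity for $C_c(\R^n)$ lies in the union of a translated harmonic cone and an algebraic set of dimension at most $n-2$. Here a harmonic cone is the zero set of a nonzero homogeneous harmonic polynomial. The conjecture is known for cones \cite{AVZ} and for finitely supported distributions \cite{AQ2}. Ruled surfaces in $\R^3$ are studied in \cite{A}, and general geometric restrictions are obtained in \cite{FPR,AK}. We prove the conjecture for every set with a centre of symmetry.

\begin{thm}\label{N}
Let $n\geq2$, and let $f\in L^1(\R^n)$ be nonzero and satisfy \eqref{car}. Suppose that $S\subset S[f]$ is symmetric about a point $c$. Then there are a nonzero homogeneous harmonic polynomial $H$ and an algebraic set $F$ of dimension at most $n-2$ such that
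$$S\subset\{x: H(x-c)=0\}\cup F.$$
\end{thm}

\begin{rem}
We do not prove the conjecture for $n\geq3$ without the symmetry assumption. Some decay is needed in Theorem \ref{E}, since the circular means of $J_0(|y|)$ vanish about every zero of that function. We do not know whether the theorem holds for all Schwartz functions.
\end{rem}

Our method on $\R^n$ is modelled on the treatment of Chernoff's theorem by Ganguly, Manna and Thangavelu \cite{GMT}. They expand in spherical harmonics and use formulas of Hecke--Bochner type to reach Bessel or Jacobi operators in one variable, where Carleman's condition makes a moment problem determinate. Here determinacy shows that $S[f]$ is algebraic. The expansion in spherical harmonics and Bessel functions then gives an orthogonality relation which rules out lower order terms in the equation of $S[f]$. On $\Hy$ a relation of the same kind holds on the boundary circle, and it replaces the study of asymptotes. No microlocal analysis is needed in either case.

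Some ingredients are taken from earlier work. The moment polynomials go back to Lin and Pinkus, see \cite{AQ1}. The idea of excluding two disjoint curves by means of their closest points comes from \cite{AQ1}. Lemma \ref{far} is a counterpart of the support theorem used there and of the domain of dependence arguments in \cite{FPR,AK}.

Section 2 contains the facts about spherical means and moments that we need. Theorem \ref{H} is proved in Section 3, and Theorems \ref{E} and \ref{N} in Section 4.

\section{Preliminaries on spherical means}

\subsection{Moment polynomials on $\R^n$}
For $f$ satisfying \eqref{car} we define the polynomials
$$Q_k(x)=\int_{\R^n}|x-y|^{2k}f(y)\,dy,\qquad k\geq0.$$
We use the Denjoy--Carleman theorem \cite[Theorem 19.11]{R} in the following form. Let $(M_m)$ be positive and log convex, with $\sum M_m^{-1/m}=\infty$. If $h\in C^\infty(\R)$ satisfies $|h^{(m)}|\leq C^{m+1}M_m$ and $h^{(m)}(0)=0$ for all $m$, then $h=0$.

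\begin{lem}\label{mom}
Let $f\neq0$ satisfy \eqref{car}. Then every translate of $f$ satisfies \eqref{car}, some moment $\int y^\alpha f\,dy$ is nonzero, and $S[f]$ is the set of common real zeros of the $Q_k$.
\end{lem}

\begin{proof}
By H\"older's inequality $(M_m)$ is log convex and $(M_m/M_0)^{1/m}$ increases. Together with Minkowski's inequality this gives $\int|x-y|^m|f|\,dy\leq C_x^mM_m$, which proves the first claim. If all moments vanish, we apply the Denjoy--Carleman theorem to $t\mapsto\widehat f(t\omega)$ for each $\omega\in\Sp$ and get $f=0$.

A point $x$ belongs to $S[f]$ exactly when the image of $f\,dy$ under $y\mapsto|x-y|$ is the zero measure. In that case all $Q_k(x)$ vanish. Conversely, if they vanish, the Denjoy--Carleman theorem applies to $t\mapsto\int\cos(t|x-y|)f(y)\,dy$. This is the cosine transform of the image measure, which is therefore zero.
\end{proof}

Let $f$ be real, and let $P$ be a greatest common divisor of the $Q_k$ in $\R[x]$. The quotients $Q_k/P$ have no common factor over $\C$ either. Hence
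\begin{equation}\label{dec}
S[f]=\{P=0\}\cup F,\qquad F\text{ algebraic},\quad\dim F\leq n-2.
\end{equation}

\subsection{The hyperbolic plane}
Let $[x,y]=x_0y_0-x_1y_1-x_2y_2$. We realise $\Hy$ as $\{x\in\R^3:[x,x]=1,\ x_0>0\}$, so that $\cosh\rho(x,y)=[x,y]$. For $z,w\in\C$ put
$$\Xi(z,w)=\big(1+zw,\ z+w,\ -i(z-w)\big).$$
The map $\zeta\mapsto y=\Xi(\zeta,\bar\zeta)/(1-|\zeta|^2)$ identifies the Poincar\'e disc with $\Hy$, and we always let $\zeta$ and $y$ correspond in this way. Direct calculation gives
\begin{equation}\label{ker}
\frac{1-zw+[\Xi(z,w),y]}{2}=\frac{(1-z\bar\zeta)(1-w\zeta)}{1-|\zeta|^2},\qquad
\Xi\Big(\frac1w,\frac1z\Big)=\frac{\Xi(z,w)}{zw}.
\end{equation}

For compactly supported $f\in L^1(\Hy)$ the moment polynomials are the forms
$$Q_k^f(x)=\int_{\Hy}[x,y]^kf(y)\,dy,\qquad x\in\R^3,\quad k\geq0.$$
By the Weierstrass approximation theorem, $S[f]$ is the set of their common zeros in $\Hy$, and they are all zero only if $f=0$.

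For a radial function $\sigma$ we write $f*\sigma(x)=\int f(y)\sigma(\rho(x,y))\,dy$. Let $R_xf$ be the radial function whose value at radius $r$ is the mean of $f$ over the circle of radius $r$ about $x$. Thus $x\in S[f]$ if and only if $R_xf=0$. Convolution with $\sigma$ commutes with isometries, so
\begin{equation}\label{conv}
R_x(f*\sigma)=(R_xf)*\sigma .
\end{equation}
The Helgason Fourier transform of $f\in C_c^\infty(\Hy)$ is
$$\widetilde f(s,\theta)=\int_{\Hy}[y,(1,\cos\theta,\sin\theta)]^{-s}f(y)\,dy .$$
It is entire in $s$ and determines $f$. Moreover $\widetilde{\Delta f}=s(s-1)\widetilde f$, and $\widetilde{f*\sigma}=\widetilde f\,\widetilde\sigma$ for radial $\sigma\in C_c^\infty$, where $\widetilde\sigma$ depends on $s$ alone; see \cite[Introduction, \S4]{He}. In particular $f*\sigma\neq0$ if neither factor is zero.

\subsection{Coxeter systems}
The following two lemmas are known for compactly supported functions on $\R^2$, see \cite{AQ1}.

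\begin{lem}\label{cox}
Let $f$ be as in Theorem \ref{H} or Theorem \ref{E}. If $S[f]$ is the union of a finite set and of $N\geq1$ geodesics through one point, then these geodesics form a Coxeter system.
\end{lem}

\begin{proof}
After an isometry, any given one of the geodesics is $\{x_2=0\}$. On $\R^2$ we then have $\int e^{i(ay_1+b|y|^2)}f\,dy=0$ for $b\neq0$, and by continuity for $b=0$. So the image of $f\,dy$ under $y\mapsto(y_1,|y|^2)$ is zero. On $\Hy$ we have $Q^f_k(x_0,x_1,0)\equiv0$ for all $k$, so the image of $f\,dy$ under $y\mapsto(y_0,y_1)$ is zero. In both cases $f$ is odd in $y_2$. Therefore the reflection in each geodesic preserves $S[f]$ and permutes the $N$ geodesics. It follows that consecutive angles are equal.
\end{proof}

We have $S[f]=S[\Re f]\cap S[\Im f]$. Hence for Theorem \ref{E} and the first part of Theorem \ref{H} it is enough to show, for real $f\neq0$, that $S[f]$ consists of a finite set and finitely many concurrent geodesics, possibly none. The second part of Theorem \ref{H} then follows from the next lemma.

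\begin{lem}
Let $\Sigma\subset\Hy$ be a Coxeter system and let $x_1,\dots,x_k\in\Hy$. There is a nonzero $f\in C_c^\infty(\Hy)$ with $\Sigma\cup\{x_1,\dots,x_k\}\subset S[f]$.
\end{lem}

\begin{proof}
In suitable polar coordinates $\Sigma=\{\sin N\theta=0\}$. Let $f_j=\chi(r)\sin jN\theta$ for $1\leq j\leq k+1$, where $0\neq\chi\in C_c^\infty(0,\infty)$. The radial functions in $C_c^\infty(\Hy)$ form a commutative ring without zero divisors under convolution. So the $k$ equations
$$\sum_{j=1}^{k+1}(R_{x_i}f_j)*\sigma_j=0,\qquad 1\leq i\leq k,$$
have a nontrivial solution in this ring. Put $f=\sum_jf_j*\sigma_j$. By \eqref{conv} each $x_i$ lies in $S[f]$. The $j$-th term has the form $\chi_j(r)\sin jN\theta$, and not all terms are zero. Thus $f\neq0$, and $f$ is odd about every geodesic of $\Sigma$.
\end{proof}

\section{Sets of injectivity on the hyperbolic plane}

We shall show that the curve contained in $S[f]$, if it has degree $d$, consists of $d$ arcs through one point. The following lemma will make the arcs meet. For a nonzero real $g\in C_c(\Hy)$ we write
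$$D(x)=\max\{\rho(x,y):y\in\supp g\}.$$
This function is positive and $1$-Lipschitz.

\begin{lem}\label{far}
Let $a$ be an interior point of a smooth arc $\gamma\subset S[g]$, and let $\nu$ be either unit normal to $\gamma$ at $a$. Then there is $y\in\supp g$ with $\rho(a,y)=D(a)$ such that the segment from $a$ to $y$ makes an angle at least $\pi/2$ with $\nu$.
\end{lem}

\begin{proof}
Let $\mathsf L_k$ be the Legendre polynomials and let $\varphi_k(r)=\mathsf L_k(\cosh r)$. These are the spherical functions of $\Hy$ with eigenvalues $k(k+1)$. We have $\varphi_k(r)=\sum_{i=0}^kc_ic_{k-i}e^{(k-2i)r}$ with $c_i=4^{-i}\binom{2i}{i}$, and $\varphi_k(0)=1$. Hence
\begin{equation}\label{leg}
(2k+1)^{-1}e^{kr}\leq\varphi_k(r)\leq e^{kr},\qquad r\geq0.
\end{equation}
The function $h_k=g*\varphi_k$ vanishes on $\gamma$ and satisfies $\Delta h_k=k(k+1)h_k$ and $|h_k|\leq\|g\|_1e^{kD}$.

For small $\varepsilon$ the arc divides the disc $B(a,\varepsilon)$ into two parts. Let $\Omega$ be the part into which $\nu$ points, and let $\Gamma=\overline\Omega\cap\partial B(a,\varepsilon)$. We claim that
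\begin{equation}\label{speed}
\max_\Gamma D=D(a)+\varepsilon .
\end{equation}
Otherwise $D\leq D(a)+\varepsilon-\eta$ on $\Gamma$ for some $0<\eta<D(a)$. By \eqref{leg}, the inequality
$$|h_k(x)|\leq(2k+1)\|g\|_1\,e^{k(D(a)-\eta)}\varphi_k(\rho(a,x))$$
then holds on $\partial\Omega$. By the maximum principle it holds in $\Omega$. Put $O=\Omega\cap B(a,\eta/4)$ and $T=D(a)-\eta/2$. Using \eqref{leg} again, we get $|h_k|\leq C\varphi_k(T)$ on $O$, with $C$ independent of $k$. The recurrence $(2l+1)t\mathsf L_l=(l+1)\mathsf L_{l+1}+l\mathsf L_{l-1}$ shows that $t^k$ is a combination of Legendre polynomials with nonnegative coefficients. Consequently
$$|Q_k^g(x)|\leq C(\cosh T)^k,\qquad x\in O.$$
These numbers are the moments of the image of $g\,dy$ under $y\mapsto[x,y]$. The Cauchy transform of this measure thus extends holomorphically to $\{|t|>\cosh T\}$, and the measure is supported in $[1,\cosh T]$.

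We now use a standard device from the proofs of support theorems. Fix $x\in O$, and let $\psi\in C^\infty(\R)$ vanish in a neighbourhood of $(-\infty,\cosh T]$. Every $\xi\in\R^3$ near $x$ equals $tx'$ with $x'\in O$ and $t$ near $1$. So $\int\psi([\xi,y])g(y)\,dy=0$ for such $\xi$. Differentiating in $\xi$ gives
$$\int_{\Hy} y^\alpha\,\psi^{(|\alpha|)}([x,y])\,g(y)\,dy=0$$
for every multi-index $\alpha$. Each such $\psi$ is the derivative of another one, so all moments of $\psi([x,\cdot])g$ vanish. It follows that $D(x)\leq T$. But $D(x)\geq D(a)-\eta/4>T$. This proves \eqref{speed}.

Choose $x_\varepsilon\in\Gamma$ and $y_\varepsilon\in\supp g$ with $\rho(x_\varepsilon,y_\varepsilon)=D(a)+\varepsilon$. By the triangle inequality, $\rho(a,y_\varepsilon)=D(a)$ and $a$ lies on the segment joining $x_\varepsilon$ to $y_\varepsilon$. As $\varepsilon\to0$, every limit of the directions from $a$ to $x_\varepsilon$ makes an angle at most $\pi/2$ with $\nu$. So any limit point of $y_\varepsilon$ has the required properties.
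\end{proof}

\noindent\textit{Proof of Theorem \ref{H}:} Let $f\neq0$ be real. Let $P$ be the product of the distinct irreducible real forms which divide every $Q_k^f$ and have infinitely many zeros in $\Hy$. Put $d=\deg P$ and $Z=\{x\in\Hy:P(x)=0\}$. By B\'ezout's theorem, $S[f]$ is the union of $Z$ and a finite set, and $P$ divides every real form which vanishes on $Z$. We may assume that $d\geq1$. We have to show that $Z$ is a finite union of concurrent geodesics.

\medskip
\noindent\textit{Step 1:} We find a real $g\in C_c^\infty(\Hy)$ such that
\begin{equation}\label{norm}
Z\subset S[g],\qquad\int_{\Hy}\zeta^kg\,dy\neq0\ \text{ for some }k\geq1.
\end{equation}
Convolving $f$ with a radial approximate identity, we get a nonzero real $g_0\in C_c^\infty$ with $Z\subset S[g_0]$. As $Z$ is not empty, $\int g_0\,dy=0$. Suppose that $g_0$ violates the second condition in \eqref{norm}. Expanding the logarithm in a series, we see that the Green potential
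$$g_1(z)=\frac1{2\pi}\int_{\Hy}\log\Big|\frac{z-\zeta}{1-z\bar\zeta}\Big|\,g_0(y)\,dy$$
vanishes for $|z|$ close to $1$. Thus $g_1\in C_c^\infty$ and $\Delta g_1=g_0$. The kernel is a function of the distance, so $Z\subset S[g_1]$ by \eqref{conv}. If this process never stopped, we would have $g_0=\Delta^mg_m$ with $g_m\in C_c^\infty$ for every $m$. Then $\widetilde{g_0}(\cdot,\theta)$ would vanish to infinite order at $s=0$ for every $\theta$, which is impossible as $g_0\neq0$. Hence some $g=g_m$ satisfies \eqref{norm}. Note that $P$ divides every $Q_k^g$.

\medskip
\noindent\textit{Step 2:} We construct a harmonic function divisible by $P$. For a form $B$ we write $B^\sharp(z,w)=B(\Xi(z,w))$. Choose $R>1$ such that $|\zeta|\leq1/R$ on $\supp g$. Let $E(z,w,y)$ be the common value of the two sides of the first identity in \eqref{ker}. If $|z|,|w|<R$ and $y\in\supp g$, then $1-z\bar\zeta$ and $1-w\zeta$ have positive real parts, so $E\notin(-\infty,0]$. Using the principal branch of the logarithm, we define
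$$U(z,w)=\int_{\Hy}\log E(z,w,y)\,g(y)\,dy=A(z)+\overline{A(\bar w)},$$
where
$$A(z)=\int_{\Hy}\Big(\log(1-z\bar\zeta)-\tfrac12\log(1-|\zeta|^2)\Big)g(y)\,dy .$$
The function $A$ is holomorphic for $|z|<R$, and it is not constant by \eqref{norm}.

By \eqref{ker}, each integral $\int E^kg\,dy$ is a polynomial multiple of $P^\sharp$. By Runge's theorem the logarithm is a locally uniform limit of polynomials on $\C\setminus(-\infty,0]$. So $U$ is a locally uniform limit of multiples of $P^\sharp$ on the bidisc $|z|,|w|<R$. The quotients converge as well. Indeed, every point is the centre of a small complex disc whose boundary avoids the zeros of $P^\sharp$, and the maximum principle applies on this disc and on its small translates. Therefore
\begin{equation}\label{div}
U=P^\sharp W,\qquad W\text{ holomorphic for }|z|,|w|<R.
\end{equation}
Let $u,p,v$ be the restrictions of $U,P^\sharp,W$ to $w=\bar z$. They are real valued and real analytic for $|z|<R$. We have $u=pv$ and $Z=\{|z|<1:p(z)=0\}$. Since $u=2\Re A$ is harmonic and not constant, neither $p$ nor $v$ vanishes identically on the unit circle.

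\medskip
\noindent\textit{Step 3:} We show that $p$ has exactly $2d$ zeros on the unit circle, all of them simple. For a function $\Phi$ defined near the torus $|z|=|w|=1$, put $\Phi^*(z,w)=\Phi(1/w,1/z)$. Let $B$ be a real form of degree $d-1$. Near the torus consider the Laurent series
$$\Phi=WB^\sharp U^*=\sum_{i,j\in\mathbb Z}\Phi_{ij}z^iw^j .$$
The function $WB^\sharp$ contains only nonnegative powers of $z$ and $w$, and $U^*$ is the sum of a function of $z$ and a function of $w$. So every monomial in $\Phi$ has at least one nonnegative exponent. In particular $\Phi_{ii}=0$ for $i<0$.

On the other hand, \eqref{ker} gives $(P^\sharp)^*=(zw)^{-d}P^\sharp$ and $(B^\sharp)^*=(zw)^{1-d}B^\sharp$. With \eqref{div} we obtain
$$\Phi=(zw)^{-d}\,WW^*B^\sharp P^\sharp,\qquad \Phi^*=W^*(B^\sharp)^*U=zw\,\Phi .$$
Thus $\Phi_{ii}=\Phi_{-1-i,-1-i}$, and all the diagonal coefficients vanish. Their sum is the mean of $\Phi(z,1/z)$ over $|z|=1$. Since $U^*=U$ when $w=1/z$, we have proved that
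\begin{equation}\label{orth}
\int_0^{2\pi}v(e^{i\theta})^2\,p(e^{i\theta})\,B(1,\cos\theta,\sin\theta)\,d\theta=0 .
\end{equation}

The last factor in \eqref{orth} can be any real trigonometric polynomial of degree less than $d$. We conclude by the classical argument on zeros of orthogonal polynomials. If $p(e^{i\theta})$ changed sign only at $\theta_1,\dots,\theta_{2e}$ with $0\leq e<d$, the choice $\prod_j\sin\frac{\theta-\theta_j}2$ would contradict \eqref{orth}. So there are at least $2d$ changes of sign. As $p(e^{i\theta})$ is a trigonometric polynomial of degree at most $d$, the claim follows.

\medskip
\noindent\textit{Step 4:} We describe the compact set $\overline Z=\{|z|\leq1:p(z)=0\}$. Let $z_0\in Z$. Then $\Re A(z_0)=0$, so $u=\Re\tau^k$ for some $k\geq1$ and some holomorphic coordinate $\tau$ centred at $z_0$. This is a product of $k$ distinct real linear forms in $\Re\tau$ and $\Im\tau$. By unique factorisation of real analytic germs, $p$ is a unit times the product of some of these forms. Hence, near $z_0$, the set $Z$ consists of smooth arcs crossing transversally at $z_0$, and their number is the order of vanishing of $p$ at $z_0$. There can be more than one arc only at the finitely many zeros of $A'$ in the unit disc. By Step 3, near each of its $2d$ points on the unit circle, $\overline Z$ is a single smooth arc ending transversally on the circle.

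Continuing each arc straight through the crossings, we write $\overline Z$ as an immersed compact curve with exactly $2d$ end points. It contains no Jordan curve, for otherwise $u=0$ by the maximum principle. So $\overline Z$ is a finite graph without cycles. It is the union of $d$ simple smooth arcs $\gamma_1,\dots,\gamma_d$, whose $2d$ end points are distinct points of the unit circle.

\medskip
\noindent\textit{Step 5:} Suppose that two of these arcs are disjoint. Their Euclidean distance is positive, so their hyperbolic distance is attained at a pair of points $a\neq b$ of $\Hy$. The segment $ab$ is orthogonal to both arcs. Apply Lemma \ref{far} to $g$ at $a$, with the normal pointing towards $b$. For the resulting point $y$, the law of cosines gives
$$\cosh D(b)\geq\cosh\rho(b,y)\geq\cosh\rho(a,b)\cosh D(a)>\cosh D(a).$$
By symmetry we also get $D(a)>D(b)$, which is absurd.

Thus any two of the arcs meet, and $\overline Z$ is a tree. Finitely many subtrees of a tree which meet pairwise have a common point. So all $d$ arcs pass through a point $c\in\Hy$. By Step 4, $p$ vanishes to order at least $d$ there. As $P$ is homogeneous, $P$ vanishes to order at least $d$ at $c$ as a function on $\R^3$. After an isometry we have $c=(1,0,0)$. A form of degree $d$ which vanishes to order $d$ at this point depends only on $x_1$ and $x_2$. Hence $Z$ is a finite union of geodesics through $c$, and Theorem \ref{H} is proved. \qed

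\section{Euclidean spaces}

By \eqref{dec}, our task is to show that $P$ is homogeneous about a suitable point. We first prove a criterion for this in every dimension, and then verify it in the two cases.

\subsection{Bessel function expansions}
Let $\kappa=n/2-1$ and $r=|x|$. For integers $l\geq0$ put
$$\J_l(x)=r^{-l-\kappa}J_{l+\kappa}(r).$$
This is an entire function of $r^2$ with $\J_l(0)\neq0$. We have $\Delta\J_0=-\J_0$. If $Y$ is a homogeneous harmonic polynomial of degree $l$, the Hecke--Bochner formula takes the form
\begin{equation}\label{hb}
Y(\partial)\J_0=(-1)^lY\J_l .
\end{equation}
The recurrence for Bessel functions reads
\begin{equation}\label{rec}
2(l+\kappa)\J_l=\J_{l-1}+r^2\J_{l+1},\qquad l\geq1.
\end{equation}
We also need the Weber--Schafheitlin integral \cite[\S13.41]{W}. For $1<j<\mu+\nu+2$,
\begin{equation}\label{ws}
\int_0^\infty J_\mu(r)J_\nu(r)\,r^{1-j}\,dr=
\frac{2^{1-j}\,\Gamma(j-1)\,\Gamma\big(\frac{\mu+\nu-j+2}2\big)}
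{\Gamma\big(\frac{j+\mu+\nu}2\big)\Gamma\big(\frac{j+\mu-\nu}2\big)\Gamma\big(\frac{j-\mu+\nu}2\big)} .
\end{equation}
In particular the integral is zero when $|\mu-\nu|-j\in\{0,2,4,\dots\}$.

\begin{lem}\label{tri}
Let $\psi=\sum_lA_l\J_l$ be a finite sum, where $A_l$ is a homogeneous polynomial of degree $l$. If a homogeneous polynomial divides $\psi$ in the ring of formal power series, then it divides every $A_l$. If $\psi=0$, then every $A_l$ is zero.
\end{lem}

\begin{proof}
Let $l$ be the least index with $A_l\neq0$. The lowest homogeneous part of $\psi$ is $\J_l(0)A_l$. So $\psi\neq0$, and every homogeneous divisor of $\psi$ divides $A_l$. Subtract $A_l\J_l$ and repeat.
\end{proof}

\begin{prop}\label{key}
Let $f\neq0$ be real and satisfy \eqref{car}. Let $P=P_d+P_{d-1}+\dots+P_0$ be a real polynomial of degree $d\geq1$ which divides every $Q_k$, where $P_i$ is homogeneous of degree $i$.
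\begin{enumerate}
\item $P_d$ divides a nonzero real homogeneous harmonic polynomial.
\item If $P_{d-1}$ is divisible by $|x|^2$, in particular if $P_{d-1}=0$, then $P=P_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $q_i(\xi)=\frac{(-1)^i}{i!}\int(y\cdot\xi)^if(y)\,dy$. By Taylor's formula, $q_i(\partial)r^{2k}$ is the homogeneous part of $Q_k$ of degree $2k-i$. Write $\J_0=\sum_ka_kr^{2k}$ and define
$$\psi_i=q_i(\partial)\J_0=\sum_ka_k\,q_i(\partial)r^{2k}.$$
We expand $q_i$ in spherical harmonics and use \eqref{hb}. This shows that $\psi_i$ is a finite sum $\sum_lY_l\J_l$ over $l\equiv i\pmod2$, where the $Y_l$ are real homogeneous harmonic polynomials of degree $l$. They are not all zero if $q_i\neq0$.

By Lemma \ref{mom} there is a least $N$ with $q_N\neq0$. Then $\deg Q_k\leq2k-N$, so $\deg(Q_k/P)\leq2k-N-d$. Let $v_{k,i}$ be the homogeneous part of $Q_k/P$ of degree $2k-N-d-i$. We have $q_N(\partial)r^{2k}=P_dv_{k,0}$. Hence $\psi_N=P_dW$, where $W$ is the formal series $\sum_ka_kv_{k,0}$. Write $\psi_N=\sum_mH_m\J_m$ with $H_m$ harmonic. By Lemma \ref{tri},
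\begin{equation}\label{HW}
H_m=P_dW_m,\qquad W=\sum_mW_m\J_m\neq0,
\end{equation}
where $W_m$ is real and homogeneous of degree $m-d$. Only indices $m\geq d$ with $m\equiv N\pmod 2$ occur. This proves (1).

To prove (2), suppose that $P\neq P_d$. Let $j\geq1$ be the least index such that $G:=P_{d-j}$ is nonzero. Then $q_{N+j}(\partial)r^{2k}=P_dv_{k,j}+Gv_{k,0}$. So $P_d$ divides the formal series $\psi_{N+j}-GW$.

In each term $GW_m\J_m$ of $GW$, the index exceeds the degree of the coefficient by $j$. Each application of \eqref{rec} lowers this excess by one. After $j$ applications we obtain a finite expansion
\begin{equation}\label{GW}
GW=\sum_mGW_m\J_m=\sum_lZ_l\J_l ,
\end{equation}
where $Z_l$ is homogeneous of degree $l\geq0$ and $l\equiv N+j\pmod2$. Write $\psi_{N+j}=\sum_lY_l\J_l$ with $Y_l$ harmonic. By Lemma \ref{tri} we have $Y_l-Z_l=P_dL_l$, where $L_l$ is zero or homogeneous of degree $l-d$. Together with \eqref{HW} this gives, for any polynomial $B$,
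$$Z_l\,BW_m=Y_l\,(BW_m)-H_m\,(BL_l).$$
A spherical harmonic is orthogonal on the sphere to all polynomials of lower degree. Therefore
\begin{equation}\label{orth2}
\int_{\Sp}Z_l\,B\,W_m\,d\sigma=0\qquad\text{if }\ \deg B<d-|l-m|.
\end{equation}

Suppose first that $j=1$. By assumption $G=r^2B$, where $B\neq0$ has degree $d-3$. Let $m$ be the least index with $W_m\neq0$. By \eqref{rec} we have $Z_{m-1}=GW_m/(2m+2\kappa)$. Now \eqref{orth2} with $l=m-1$ gives $\int_{\Sp}(BW_m)^2d\sigma=0$, a contradiction.

Suppose next that $j\geq2$. We multiply the two expansions in \eqref{GW} and integrate in polar coordinates:
$$\int_{\R^n}(GW)^2dx=\sum_{l,m}\Big(\int_{\Sp}Z_l\,G\,W_m\,d\sigma\Big)\int_0^\infty J_{l+\kappa}(r)J_{m+\kappa}(r)\,r^{1-j}\,dr .$$
The sum is finite. Since $m\geq d\geq j\geq2$, the radial integrals converge absolutely and \eqref{ws} applies. If $|l-m|<j$, the integral over the sphere vanishes by \eqref{orth2}. If $|l-m|\geq j$, the radial integral vanishes by \eqref{ws}, because $l-m\equiv j\pmod2$. As $GW$ is real valued, it follows that $GW=0$. This contradicts $G\neq0$ and $W\neq0$.
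\end{proof}

\subsection{The plane $\R^2$}
Here the hypothesis of Proposition \ref{key}(2) can be arranged by a translation.

\begin{proof}[Proof of Theorem \ref{E}]
Let $f$ be real and let $P$ be as in \eqref{dec}, so that $F$ is finite. We have to show that $\{P=0\}$ is a finite union of concurrent lines. This is clear if $d=\deg P\leq1$, so let $d\geq2$.

A nonzero real homogeneous harmonic polynomial in two variables is a product of distinct real linear forms. By Proposition \ref{key}(1), writing $z=x_1+ix_2$, we therefore have
$$P_d=\alpha\prod_{i=1}^d(z-\omega_i\bar z),$$
where $\alpha\neq0$ and the $\omega_i$ are distinct numbers of modulus one. In particular $\omega=\sum_i\omega_i$ satisfies $|\omega|<d$.

Replacing $f$ by $f(\cdot+c)$, $c\in\C$, replaces $P_{d-1}$ by $P_{d-1}+(c\,\partial_z+\bar c\,\partial_{\bar z})P_d$. This adds $\alpha(dc-\omega\bar c)$ to the coefficient of $z^{d-1}$. As $|\omega|<d$, the map $c\mapsto dc-\omega\bar c$ is onto $\C$, so we can make this coefficient zero. The coefficient of $\bar z^{d-1}$ is its conjugate and vanishes too. Now $P_{d-1}$ is divisible by $z\bar z$, and Proposition \ref{key}(2) gives $P=P_d$. Thus $\{P=0\}$ consists of $d$ lines through one point.
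\end{proof}

\subsection{Centrally symmetric sets in $\R^n$}
In this case the hypothesis holds for reasons of parity.

\begin{proof}[Proof of Theorem \ref{N}]
By Lemma \ref{mom} we may take $c=0$. Since $S=-S$, we also have $S\subset S[f(-\,\cdot)]$. The even and odd parts of $\Re f$ and $\Im f$ are not all zero. Replacing $f$ by a nonzero one among them preserves \eqref{car} and the inclusion $S\subset S[f]$. So we may assume that $f$ is real, and either even or odd.

Every $Q_k$ now has the parity of $f$. Hence their greatest common divisor satisfies $P(-x)=(-1)^dP(x)$, where $d=\deg P$. If $d=0$, the theorem follows from \eqref{dec} with any $H$. If $d\geq1$, then $P_{d-1}=0$. By Proposition \ref{key}, $P$ is homogeneous and divides a nonzero homogeneous harmonic polynomial $H$. Then \eqref{dec} gives $S\subset\{H=0\}\cup F$.
\end{proof}

\end{document}
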